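\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem*{note}{Note}
\numberwithin{equation}{section}

\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Refined Chern-Simons representations]
{Refined $SU(N)$ Chern-Simons representations beyond genus one}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The level $K$ quantum representation of the mapping class group of the torus
associated with $SU(N)$ has a one-parameter deformation governed by Macdonald
polynomials with parameters subject to the truncation condition $t^Nq^K=1$.
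We determine all $N,K\geq 2$ and $g\geq 2$ for which this refinement extends to
the closed surface of genus $g$: it does so precisely when $g=2$ and
$\min(N,K)=2$. In particular, the genus two refined Chern-Simons theory of
Arthamonov and Shakirov has no counterpart for $N,K\geq 3$. In that range it
is found that the eigenvalues attached to the labels by a Dehn twist cannot be
deformed in any way, not even to first order. At level two a refinement is
constructed for every $N$.
\end{abstract}

\maketitle

\section{Introduction}
In the nineties Kirillov \cite{kir} and Cherednik \cite{che} showed that the
modular matrices of $SU(N)$ Chern-Simons theory at level $K$ have analogues
in which characters are replaced by Macdonald polynomials with $t^Nq^K=1$.
The resulting family of projective representations of $SL_2(\mathbb{Z})$
underlies the refined Chern-Simons theory of Aganagic and Shakirov \cite{ag-sh}.
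Since the unrefined theory represents the mapping class groups of all surfaces,
the question arises how far the refinement extends beyond the torus.
Arthamonov and Shakirov \cite{as1} proposed explicit matrices for $SU(2)$ in
genus two and tested the relations at low levels. They later proved that the
genus two mapping class group acts by automorphisms on a corresponding algebra
of $q$-difference operators \cite{as2}. This algebra has since been related to
the Kauffman bracket skein algebra \cite{co-sa} and has been categorified
\cite{ams}. These constructions are confined to $SU(2)$, and to our knowledge
it has remained open whether a genus two refinement exists for $SU(N)$ with
$N\geq 3$.

The purpose of this paper is to decide that question for all $N$ and $K$. We
will see that there is no genus two refinement when $N,K\geq 3$, whereas there
is one for every $N$ when $K=2$. The negative statement is not special to
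Macdonald's deformation. We allow the eigenvalue of a Dehn twist to vary with
the label in an arbitrary manner, and prove that in genus two the Macdonald
deformation is the only candidate. This candidate then meets an obstruction
whose value is $-2(N+K)/N$.

Our starting point is Vafa's idea of taking determinants in the lantern
relation \cite{vaf}. In genus at least three it forces the eigenvalues of Dehn
twists to be rigid, a phenomenon that is known for arbitrary linear
representations \cite{bri,ar-so}; we include this case for completeness only.
In genus two the argument breaks down, because the lantern contains a
separating curve, whose twist is not conjugate to the others. We compute the
variation of this twist from the two handles that the curve bounds. No
irreducibility assumption is needed, and nothing is presupposed about the
separating twist. The existence statement for $N=2$ is deduced from the theorem
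of \cite{as2}, and it serves here as the input for the case $K=2$.

The paper is arranged in the following way. Section~\ref{sec2} recalls the
quantum representations, defines their refinements and states the results.
Section~\ref{sec3} presents a linear identity that the variation of the twists
must satisfy; its proof is deferred to Appendix~\ref{appa}. The identity is
solved in Section~\ref{sec4}, with the help of three averages over the alcove
that are evaluated in Appendix~\ref{appb}. In Section~\ref{sec5} the difference
operators of \cite{as2} are restricted to a finite grid, and in
Section~\ref{sec6} we pass from rank one to level two.

\begin{note}
Curves are always simple and closed, and representations of mapping class
groups are always projective. The integers $N$ and $K$ are at least two. (At
level one the refinement does not change the twists.)
\end{note}

\section{Quantum representations and their refinements}\label{sec2}
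We write the weights of $SU(N)$ as vectors in $\mathbb{Z}^N$ modulo
$(1,\ldots,1)$, omitting trailing zeros, and put
\[
(\lambda,\mu)=\sum_i\lambda_i\mu_i-\frac1N\sum_i\lambda_i\sum_i\mu_i,
\qquad \rho_i=\frac{N+1}{2}-i .
\]
The affine Dynkin labels of $\lambda$ at level $K$ are
\[
k_0=K-\lambda_1+\lambda_N,\qquad k_i=\lambda_i-\lambda_{i+1}\quad (1\leq i<N),
\]
and the alcove $\Lambda$ consists of the weights for which all $k_i\geq 0$.
Let $\lambda^*$ be the dual weight, let $\otimes$ be the fusion product at level
$K$, and let $F_{\lambda\mu}^\kappa$ be the multiplicity of $\kappa$ in
$\lambda\otimes\mu$. We abbreviate
\begin{equation}\label{AD}
A_{\lambda\nu}=F_{\lambda\lambda^*}^{\nu}=F_{\lambda\nu}^\lambda
=A_{\lambda\nu^*},\qquad
D_{\lambda\mu}=\sum_\nu A_{\lambda\nu}A_{\mu\nu}
=\sum_\kappa (F_{\lambda\mu}^\kappa)^2 .
\end{equation}

Let $\Sigma_g$ be the closed oriented surface of genus $g$, let $\Mod_g$ be its
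mapping class group, and let $T_\gamma$ be the Dehn twist along $\gamma$. The
Reshetikhin-Turaev construction provides a finite-dimensional space $V_g$ and a
representation $\pi_g:\Mod_g\to PGL(V_g)$. We will use the following standard
properties (see \cite{tur,ba-ki}, and \cite{wen} for the unitarity).
\begin{itemize}
\item[(Q1)] The representation $\pi_g$ is projectively unitary.
\item[(Q2)] An oriented curve $\gamma$ determines mutually orthogonal projectors
$\Pi^\gamma_\lambda$, $\lambda\in\Lambda$, with sum $1$. They are nonzero if
$\gamma$ is nonseparating, and they commute for disjoint curves. Conjugation by
$\pi_g(f)$ takes $\Pi_\lambda^\gamma$ to $\Pi_\lambda^{f\gamma}$, reversal of
$\gamma$ replaces $\lambda$ by $\lambda^*$, and
\[
\pi_g(T_\gamma)=\sum_\lambda\theta_\lambda\Pi^\gamma_\lambda,\qquad
\theta_\lambda=q_0^{(\lambda,\lambda+2\rho)/2},\qquad
q_0^x=e^{2\pi i x/(N+K)} .
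\]
\item[(Q3)] If the surface is cut along disjoint labeled curves, then the image
of the product of their projectors is the tensor product of the spaces of the
labeled pieces. The projectors of a curve inside a piece act on the factor of
that piece. The dimensions of the spaces of three-holed spheres are the fusion
coefficients.
\end{itemize}

In the refined theory \cite{kir,che,ag-sh} the eigenvalue $\theta_\lambda$ is
replaced by $q^{(\lambda,\lambda)/2}t^{(\lambda,\rho)}$, where $t^Nq^K=1$. Near
the unrefined point $q=t=q_0$ we parametrize this curve by
\begin{equation}\label{qt}
q=q_0e^{\tau},\qquad t=q_0e^{\beta\tau},\qquad \beta=-K/N .
\end{equation}
The refined eigenvalue then reads $\theta_\lambda e^{\tau\eps_*(\lambda)}$, with
\begin{equation}\label{epsstar}
\eps_*(\lambda)=\tfrac12(\lambda,\lambda)+\beta\,(\lambda,\rho).
\end{equation}

\begin{definition}
A \emph{refinement} of $\pi_g$ is a holomorphic family of representations
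$\pi_{g,\tau}:\Mod_g\to PGL(V_g)$, defined near $\tau=0$ and with
$\pi_{g,0}=\pi_g$, such that for a nonseparating curve $\gamma$
\begin{equation}\label{refdef}
\pi_{g,\tau}(T_\gamma)=G_\tau\Bigl(\sum_\lambda
\theta_\lambda e^{\tau\eps_*(\lambda)}\,\Pi_\lambda^\gamma\Bigr)G_\tau^{-1},
\end{equation}
where $G_\tau$ is holomorphic and $G_0=1$.

More generally, let $\eps:\Lambda\to\mathbb{C}$ be any function with
$\eps(0)=0$. We call $\eps$ \emph{admissible in genus $g$} if there is a
projective representation of $\Mod_g$ over $\mathbb{C}[\tau]/(\tau^2)$ that
reduces to $\pi_g$ and satisfies \eqref{refdef} modulo $\tau^2$ with $\eps$ in
place of $\eps_*$.
\end{definition}

(The normalization $\eps(0)=0$ is harmless, since scalar factors are ignored.)
If a refinement exists, then $\eps_*$ is admissible. Our results are the
following two theorems.

\begin{theorem}\label{mainthm}
Let $g,N,K\geq 2$. The quantum representation $\pi_g$ of $SU(N)$ at level $K$
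has a refinement if and only if $g=2$ and $\min(N,K)=2$.
\end{theorem}

\begin{theorem}\label{rigidthm}
Let $\eps$ be admissible in genus $g$.

a. If $g=2$, then $\eps$ is a multiple of $\eps_*$.

b. If $g=2$ and $N,K\geq 3$, then $\eps=0$.

c. If $g\geq 3$, then $\eps=0$.
\end{theorem}

For the vector representation $\omega=(1)$ one has
\begin{equation}\label{epsomega}
2\eps_*(\omega)=-(N-1)(K-1)/N\neq 0 .
\end{equation}
Hence Theorem~\ref{rigidthm} contains the necessity of the condition in
Theorem~\ref{mainthm}. The sufficiency is the content of
Propositions~\ref{rankoneprp} and~\ref{leveltwoprp}.

\begin{remark}
Theorem~\ref{rigidthm} concerns deformations in which the eigenvalue of a
nonseparating twist remains a function of the label, as it is in
\cite{ag-sh,as1}. We do not claim that $H^1(\Mod_2,\End V_2)$ vanishes for
$N,K\geq 3$.
\end{remark}

\section{A trace identity}\label{sec3}
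For a function $\eps$ on $\Lambda$ and a weight $\nu$ with
$\sum_\lambda A_{\lambda\nu}\neq 0$ we introduce
\begin{equation}\label{sigma}
\langle\eps\rangle_\nu=
\frac{\sum_\lambda A_{\lambda\nu}\,\eps(\lambda)}{\sum_\lambda A_{\lambda\nu}},
\qquad
\sigma_\eps(\nu)=12\bigl(\langle\eps\rangle_\nu-\langle\eps\rangle_0\bigr).
\end{equation}
Thus $\langle\eps\rangle_\nu$ is the mean value of $\eps$ on the space of a torus
with one hole labeled $\nu$. (The remaining weights $\nu$ will not contribute.)
For two functions $\eps$ and $\sigma$ let
\begin{equation}\label{defect}
\begin{split}
\delta_{\lambda,\mu}(\eps,\sigma)={}&
\sum_\kappa\bigl((F_{\lambda\mu}^\kappa)^2+(F_{\lambda\mu^*}^\kappa)^2\bigr)
\eps(\kappa)+\sum_\nu A_{\lambda\nu}A_{\mu\nu}\,\sigma(\nu)\\
&-2D_{\lambda\mu}\bigl(\eps(\lambda)+\eps(\mu)\bigr).
\end{split}
\end{equation}

\begin{proposition}\label{traceprp}
a. If $\eps$ is admissible in genus two, then
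\[
\delta_{\lambda,\mu}(\eps,\sigma_\eps)=0\qquad(\lambda,\mu\in\Lambda).
\]

b. If $\eps$ is admissible in genus $g\geq 3$, then
$\delta_{\lambda,\mu}(\eps,\eps)=0$ for all $\lambda,\mu\in\Lambda$.
\end{proposition}

Part b is the infinitesimal form of Vafa's relation \cite{vaf}. In part a the
function $\sigma_\eps$ describes the variation of the separating twist. The proof
may be found in Appendix~\ref{appa}.

\begin{remark}
Only (Q1)--(Q3) enter the proof, and the values of the $\theta_\lambda$ play no
role. Proposition~\ref{traceprp} therefore holds for every unitary modular
category.
\end{remark}

\section{Rigidity of the twists}\label{sec4}
In this section we prove Theorem~\ref{rigidthm}. We need the Pieri rules for the
fusion product \cite{go-we}. The products of $\lambda\in\Lambda$ with $(r)$,
$r\leq K$, and with $(1^r)$, $r<N$, are multiplicity free. They consist of the
weights $\lambda+m$, with $m\in\mathbb{Z}^N$ and $m_1+\cdots+m_N=r$, such that
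\begin{equation}\label{pieri}
\begin{array}{ll}
0\leq m_i\leq k_{i-1}\ \text{for all } i &\quad\text{for }\lambda\otimes(r),\\[2pt]
m\in\{0,1\}^N\ \text{and}\ \lambda+m\in\Lambda &\quad\text{for }\lambda\otimes(1^r).
\end{array}
\end{equation}
Let $n(\lambda)$ be the number of nonzero labels among $k_0,\ldots,k_{N-1}$, and
let $e_i$ be the unit vectors, with indices read modulo $N$. Each nonzero label
$k_i$ contributes one term $\lambda+e_{i+1}$ to $\lambda\otimes\omega$ and one
term $\lambda-e_i$ to $\lambda\otimes\omega^*$. Since
$\omega\otimes\omega^*=0\oplus\phi$, with $\phi=(1,0,\ldots,0,-1)$, it follows that
\begin{equation}\label{Aphi}
D_{\lambda\omega}=n(\lambda),\qquad A_{\lambda\phi}=n(\lambda)-1 .
\end{equation}
For $N,K\geq 3$ we also need the weight $\eta=(2,0,\ldots,0,-1,-1)$. We write
$\sigma_*$ for $\sigma_{\eps_*}$. The following values are computed in
Appendix~\ref{appb}.

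\begin{lemma}\label{meanlem}
One has $\sigma_*(\phi)=-K=\beta N$. If $N,K\geq 3$, then moreover
$\sigma_*(\eta)=\sigma_*(\eta^*)=-2K=2\beta N$.
\end{lemma}

For $\mu=\omega$ the trace identity is a second order difference equation on the
alcove, which can be solved completely.

\begin{lemma}\label{poissonlem}
Let $\eps(0)=\sigma(0)=0$ and suppose that
$\delta_{\lambda,\omega}(\eps,\sigma)=0$ for all $\lambda\in\Lambda$. Then
$\eps=-K^{-1}\sigma(\phi)\,\eps_*$.
\end{lemma}

\begin{proof}
Consider the operator
\[
(\Delta\eps)(\lambda)=\sum_{i:\,k_i>0}
\bigl(\eps(\lambda+e_{i+1})+\eps(\lambda-e_i)-2\eps(\lambda)\bigr).
\]
It is the Laplacian of the graph on $\Lambda$ that has an edge from $\lambda$ to
each constituent of $\lambda\otimes\omega$. This graph is connected. Hence the
kernel of $\Delta$ consists of the constants, and
$\sum_\lambda(\Delta\eps)(\lambda)=0$ for every $\eps$. By \eqref{Aphi} the
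hypothesis reads
\begin{equation}\label{poisson}
(\Delta\eps)(\lambda)=2\eps(\omega)\,n(\lambda)-\sigma(\phi)\,(n(\lambda)-1).
\end{equation}

Let us check that $\eps_*$ solves \eqref{poisson} with $\sigma(\phi)=-K$. Up to
a constant, $\eps_*(\lambda)$ equals $\frac12(x,x)$ with $x=\lambda+\beta\rho$, and
$x_i-x_{i+1}=k_i-K/N$ for all $i$ modulo $N$. The $i$th term of $\Delta\eps_*$ is
therefore $-k_i+K/N+(N-1)/N$, so that
\[
(\Delta\eps_*)(\lambda)=-K+n(\lambda)\,\frac{N+K-1}{N}.
\]
In view of \eqref{epsomega} this equals
$2\eps_*(\omega)n(\lambda)+K(n(\lambda)-1)$, as required.

After subtracting a multiple of this solution we may assume that
$\sigma(\phi)=0$. Summation of \eqref{poisson} over $\Lambda$ then gives
$\eps(\omega)=0$. Hence $\Delta\eps=0$, and so $\eps=0$.
\end{proof}

Part a of Theorem~\ref{rigidthm} follows at once from
Proposition~\ref{traceprp} and Lemma~\ref{poissonlem}. For part c the lemma gives
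$\eps=c\,\eps_*$ with $-cK=\eps(\phi)=c\,(1+\beta(N-1))$. This amounts to
$c\,(1+K/N)=0$, so $c=0$. Finally, $\delta_{\lambda,\mu}(\eps,\sigma_\eps)$ is
linear in $\eps$, so part b is a consequence of part a and the next proposition.

\begin{proposition}\label{obsprp}
Let $N,K\geq 3$ and write
$\delta_\lambda=\delta_{\lambda,\lambda}(\eps_*,\sigma_*)$. Then
\begin{equation}\label{obstruction}
\delta_\phi-\delta_{(2)}-\delta_{(1,1)}=-2\,\frac{N+K}{N}\neq 0 .
\end{equation}
\end{proposition}

\begin{proof}
Put $\zeta=(1,1,0,\ldots,0,-1,-1)$. The relevant fusion products are
\begin{align*}
\phi\otimes\phi&=0\oplus\phi\oplus\phi\oplus\eta\oplus\eta^*
\oplus[2\phi]\oplus\{\zeta\},\\
(2)\otimes(2)&=(3,1)\oplus(2,2)\oplus[(4)],\\
(2)\otimes(2)^*&=0\oplus\phi\oplus[2\phi],\\
(1,1)\otimes(1,1)&=(2,2)\oplus(2,1,1)\oplus\{(1^4)\},\\
(1,1)\otimes(1,1)^*&=0\oplus\phi\oplus\{\zeta\}.
\end{align*}
Here $2\phi$ is the weight $(2,0,\ldots,0,-2)$. The terms in square brackets are
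absent for $K=3$, and those in braces are absent for $N=3$. Indeed, these are the
classical decompositions, and all their constituents $\kappa$ satisfy
$\kappa_1-\kappa_N\leq 4\leq K+1$. The passage to level $K$ thus merely deletes
the weights on the wall $\kappa_1-\kappa_N=K+1$ (see \cite[Section 3.3]{ba-ki}).

From \eqref{epsstar} one obtains the values
\[
\begin{array}{c|l@{\qquad}c|l}
\lambda&\eps_*(\lambda)&\lambda&\eps_*(\lambda)\\ \hline
\phi&1+\beta(N-1)&(4)&8-8/N+\beta(2N-2)\\
\eta,\ \eta^*&3+\beta(2N-3)&(3,1)&5-8/N+\beta(2N-3)\\
2\phi&4+\beta(2N-2)&(2,2)&4-8/N+\beta(2N-4)\\
\zeta&2+\beta(2N-4)&(2,1,1)&3-8/N+\beta(2N-5)\\
(2)&2-2/N+\beta(N-1)&(1^4)&2-8/N+\beta(2N-8)\\
(1,1)&1-2/N+\beta(N-2)&&
\end{array}
\]
When the terms in square brackets are present, they increase $D_{\phi\phi}$ and
$D_{(2)(2)}$ by one. Their contributions to $\delta_\phi$ and $\delta_{(2)}$ are
\[
2\eps_*(2\phi)+\sigma_*(2\phi)-4\eps_*(\phi)
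\quad\text{and}\quad
\eps_*(4)+\eps_*(2\phi)+\sigma_*(2\phi)-4\eps_*(2),
\]
and both equal $U=\sigma_*(2\phi)+4$. Likewise the terms in braces contribute
\[
2\eps_*(\zeta)+\sigma_*(\zeta)-4\eps_*(\phi)
\quad\text{and}\quad
\eps_*(1^4)+\eps_*(\zeta)+\sigma_*(\zeta)-4\eps_*(1,1)
\]
to $\delta_\phi$ and $\delta_{(1,1)}$, and both equal $U'=\sigma_*(\zeta)-4\beta$.
We set $U=0$ if $K=3$ and $U'=0$ if $N=3$. With the aid of Lemma~\ref{meanlem}
we then find in all cases
\begin{align*}
\delta_\phi&=8\eps_*(\phi)+4\eps_*(\eta)+4\sigma_*(\phi)+2\sigma_*(\eta)
-28\eps_*(\phi)+U+U'\\
&=-8+\beta(8-4N)+U+U',\\
\delta_{(2)}&=\eps_*(3,1)+\eps_*(2,2)+\eps_*(\phi)+\sigma_*(\phi)-8\eps_*(2)+U\\
&=-6-2\beta N+U,\\
\delta_{(1,1)}&=\eps_*(2,2)+\eps_*(2,1,1)+\eps_*(\phi)+\sigma_*(\phi)
-8\eps_*(1,1)+U'\\
&=\beta(6-2N)+U'.
\end{align*}
The left-hand side of \eqref{obstruction} is therefore $-2+2\beta$.
\end{proof}

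\begin{remark}
The case $N=K=3$ is easily checked by hand. The function $\eps_*$ equals $0$ at
the three vertices of the alcove, $-1$ at its center $\phi$, and $-2/3$ at the
six other weights. Hence $\langle\eps_*\rangle_0=-1/2$,
$\langle\eps_*\rangle_\phi=-3/4$ and $\langle\eps_*\rangle_\eta=-1$. It follows
that $\delta_\phi=-8-12-12+28=-4$.
\end{remark}

\section{Truncation in rank one}\label{sec5}
We now take $N=2$ and identify $\Lambda$ with $\{0,\ldots,K\}$. View $\Sigma_2$
as the boundary of a neighborhood of a planar theta graph with edges $1,2,3$.
Let $m_i$ be the meridian of the edge $i$, and let $l_{ik}$ be the curve bounding
the face between the edges $i$ and $k$. In the cyclic sequence
\begin{equation}\label{chain}
l_{13},\ m_1,\ l_{12},\ m_2,\ l_{23},\ m_3
\end{equation}
adjacent curves meet once and the other pairs are disjoint. The twists along the
first five curves generate $\Mod_2$.

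Let $\mathcal{H}$ be the space of Laurent polynomials in $x_1,x_2,x_3$ that are
invariant under each inversion $x_i\to x_i^{-1}$. Arthamonov and Shakirov attach
to $m_i$ the operator $O_{m_i}$ of multiplication by $x_i+x_i^{-1}$, and to
$l_{12}$ the operator
\begin{equation}\label{ASop}
(O_{l_{12}}f)(x)=\sum_{a,b=\pm1}C_{ab}(x)\,f(q^{a/2}x_1,q^{b/2}x_2,x_3),
\end{equation}
where
\[
C_{ab}(x)=ab\,\frac{w+w^{-1}-x_3-x_3^{-1}}{(x_1-x_1^{-1})(x_2-x_2^{-1})},
\qquad w=t^{1/2}x_1^ax_2^b .
\]
The operators $O_{l_{13}}$ and $O_{l_{23}}$ are obtained by permuting the
variables. Put
\[
\xi_j=t^{1/2}q^{j/2},\qquad z_j=\xi_j+\xi_j^{-1}\qquad(j\in\mathbb{Z}).
\]
The following facts are proved in \cite[Sections 2--4]{as2}, for indeterminate
$q$ and $t$.
\begin{itemize}
\item[(AS1)] The operators $O_{l_{ik}}$ preserve $\mathcal{H}$ and are
diagonalizable on it, with eigenvalues $z_j$, $j\geq 0$.
\item[(AS2)] The operators of nonadjacent curves commute. For adjacent curves
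$\gamma,\gamma'$ one has
\[
O_\gamma^2O_{\gamma'}-(q^{1/2}+q^{-1/2})O_\gamma O_{\gamma'}O_\gamma
+O_{\gamma'}O_\gamma^2=-(q^{1/2}-q^{-1/2})^2O_{\gamma'} .
\]
\item[(AS3)] The algebra generated by the six operators has automorphisms
$\alpha_\gamma$ with
\[
\alpha_\gamma^{\pm1}(O_{\gamma'})=\pm\frac{q^{\pm1/4}O_{\gamma'}O_\gamma
-q^{\mp1/4}O_\gamma O_{\gamma'}}{q^{1/2}-q^{-1/2}}
\]
for $\gamma'$ adjacent to $\gamma$, the other generators being fixed. The
automorphisms of the first five curves in \eqref{chain} satisfy the defining
relations of $\Mod_2$.
\end{itemize}
The six operators preserve the polynomials with coefficients in the ring
$\mathbb{C}[q^{\pm1/4},t^{\pm1/2},(q-1)^{-1}]$, because the denominator of
$C_{ab}$ is free of parameters. The relations in (AS2) and (AS3) are polynomial
identities between the operators over the same ring. They thus persist under the
specialization \eqref{qt}, for which $t^2q^K=1$. From now on we make this
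specialization, with $\tau$ small.

Consider the tetrahedron
\[
J=\{j\in\mathbb{Z}^3\mid h=(j_1+j_2+j_3)/2\in\mathbb{Z},\ \
j_1,j_2,j_3\leq h\leq K\}
\]
and the grid of points $(\xi_{j_1},\xi_{j_2},\xi_{j_3})$, $j\in J$. We restrict
the operators to this grid by the argument that van Diejen and Stokman used for
the Koornwinder-Macdonald operator \cite[Appendix A]{di-st}: a coefficient
vanishes whenever its shift would leave the grid.

\begin{lemma}\label{reslem}
Evaluation on the grid maps $\mathcal{H}$ onto $\mathbb{C}^J$, and the six
operators descend to $\mathbb{C}^J$. Their matrices are holomorphic in $\tau$.
\end{lemma}

\begin{proof}
At $\tau=0$ one has $z_j=2\cos\frac{(j+1)\pi}{K+2}$, so the numbers
$z_{-1},\ldots,z_{K+1}$ are distinct for small $\tau$. Evaluation is therefore
surjective. The denominators of the $C_{ab}$ are nonzero on the grid. The shift
$(a,b)=(1,1)$ leaves $J$ only if $h=K$, and then $wx_3=t^2q^K=1$. The shift
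$(-1,-1)$ leaves $J$ only if $h=j_3$, and then $wx_3=q^{j_3-h}=1$. The shift
$(1,-1)$ leaves $J$ only if $h=j_1$, and then $w/x_3=q^{j_1-h}=1$. The shift
$(-1,1)$ is symmetric to this one. In each case $C_{ab}$ vanishes.
\end{proof}

We keep the notation $O_\gamma$ for the operators on $\mathbb{C}^J$.

\begin{lemma}\label{zerolem}
There is an identification of $\mathbb{C}^J$ with $V_2$ under which, at $\tau=0$,
$O_\gamma=\sum_jz_j\Pi_j^\gamma$ for all curves in \eqref{chain}. For small
$\tau$ the six operators generate $\End(\mathbb{C}^J)$.
\end{lemma}

\begin{proof}
Let $[n]=\sin\frac{n\pi}{K+2}/\sin\frac{\pi}{K+2}$. At $\tau=0$ the values of
$[j_1+1][j_2+1]\,C_{ab}$ at $j\in J$, for $(a,b)=(1,1),(1,-1),(-1,1),(-1,-1)$, are
respectively
\begin{equation}\label{Cvalues}
\begin{gathered}
{}[h+2][h-j_3+1],\qquad [h-j_1][h-j_2+1],\\
[h-j_2][h-j_1+1],\qquad [h+1][h-j_3].
\end{gathered}
\end{equation}
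We use the skein model of $V_2$ with Kauffman parameter $-q_0^{1/4}$
\cite{bhmv}. In this model a curve $\gamma$ acts as $-\sum_jz_j\Pi^\gamma_j$. The
colored theta graphs $v_j$, $j\in J$, form a basis, and $v_j$ lies in the image
of $\Pi_{j_i}^{m_i}$. The curve $l_{12}$ sends $v_j$ to
\begin{align*}
v_{j_1+1,j_2+1,j_3}&-\frac{[h-j_1]^2}{[j_2][j_2+1]}\,v_{j_1+1,j_2-1,j_3}
-\frac{[h-j_2]^2}{[j_1][j_1+1]}\,v_{j_1-1,j_2+1,j_3}\\
&+\frac{[h+1]^2[h-j_3]^2}{[j_1][j_1+1][j_2][j_2+1]}\,v_{j_1-1,j_2-1,j_3},
\end{align*}
where terms with index outside $J$ are omitted \cite{ma-vo,co-sa}. Identify $v_j$
with the function that is supported at $j$ and has the value
\[
(-1)^h\,\frac{[h+1]!\,[h-j_1]!\,[h-j_2]!\,[h-j_3]!}
{[j_1+1]!\,[j_2+1]!\,[j_3+1]!}
\]
there. Comparison with \eqref{Cvalues} shows that $l_{12}$ then acts as
$-O_{l_{12}}$. The identification is symmetric in the three edges, which proves
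the first assertion.

The operators $O_{m_i}$ generate all diagonal matrices. By \eqref{Cvalues}, the
shifts $\pm(1,1)$ have nonzero coefficients whenever they stay in $J$, and these
shifts (for the three pairs of edges) connect every point of $J$ with the origin.
This proves the second assertion.
\end{proof}

\begin{lemma}\label{speclem}
For each curve in \eqref{chain} one has $\prod_{j=0}^K(O_\gamma-z_j)=0$ on
$\mathbb{C}^J$.
\end{lemma}

\begin{proof}
Only $\gamma=l_{12}$ needs to be considered, and by analyticity we may assume
that $\tau$ is real and nonzero. We have
\begin{equation}\label{xisym}
|\xi_j|=e^{\tau(2j-K)/4},\qquad \xi_j\xi_{K-j}=-1 .
\end{equation}
It follows that the $z_j$, $j\in\mathbb{Z}$, are pairwise distinct and that
$z_{K-j}=-z_j$. By (AS1), applied to finitely many polynomials whose restrictions
span $\mathbb{C}^J$, the operator $O_\gamma$ is annihilated by
$\prod_{j=0}^M(O_\gamma-z_j)$ for some $M$. It is thus diagonalizable, with
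eigenvalues among the $z_j$ with $j\geq 0$. Since $O_\gamma$ anticommutes with
multiplication by $(-1)^{j_1}$, the number $z_{K-j}$ is an eigenvalue whenever
$z_j$ is. Hence $j\leq K$.
\end{proof}

Let $P^\gamma_j(\tau)$, $0\leq j\leq K$, be the spectral projectors of $O_\gamma$.
They are holomorphic in $\tau$ and reduce to $\Pi_j^\gamma$ at $\tau=0$. We put
\[
R_\gamma(\tau)=\sum_{j=0}^Kr_jP_j^\gamma(\tau),\qquad
r_j=q^{j^2/4}t^{j/2}=\theta_je^{\tau j(j-K)/4}.
\]
For any curve $\gamma$ we also put $Z_\gamma=\sum_j(-1)^j\Pi^\gamma_j$. This is
the loop operator of the invertible label $K$.

\begin{proposition}\label{rankoneprp}
For $N=2$ the assignment $T_\gamma\mapsto R_\gamma(\tau)$, for the first five
curves in \eqref{chain}, defines a refinement of $\pi_2$. Moreover,
$R_\gamma(0)^{-1}R_\gamma(\tau)$ commutes with $Z_{\gamma'}$ for every
nonseparating curve $\gamma'$.
\end{proposition}

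\begin{proof}
For adjacent curves the relation (AS2) gives
\[
(z_k-z_{j+1})(z_k-z_{j-1})\,P_k^\gamma O_{\gamma'}P_j^\gamma=0,
\]
so $P_k^\gamma O_{\gamma'}P_j^\gamma=0$ unless $k=j\pm1$. Furthermore
\[
\frac{q^{1/4}z_j-q^{-1/4}z_{j\pm1}}{q^{1/2}-q^{-1/2}}
=q^{-1/4}\xi_j^{\mp1}=\frac{r_j}{r_{j\pm1}} .
\]
Hence $\alpha_\gamma$ is implemented on $\mathbb{C}^J$ by
$O\mapsto R_\gamma^{-1}OR_\gamma$. As the six operators generate
$\End(\mathbb{C}^J)$, it follows from (AS3) that the $R_\gamma^{-1}$ satisfy the
relations of $\Mod_2$ up to scalars. So do the $R_\gamma$, because the reflection
in the plane of the graph inverts the five generators. At $\tau=0$ we recover
$\pi_2$ by Lemma~\ref{zerolem}. For $\gamma=m_1$ the projectors $P_j^\gamma$ do
not depend on $\tau$, so \eqref{refdef} holds with $G_\tau=1$.

For the last assertion, observe that the involution
$Z_\gamma(\tau)=\sum_j(-1)^jP_j^\gamma(\tau)$ anticommutes with the operators of
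the two curves adjacent to $\gamma$ and commutes with the other four. There is
also a constant involution with this property. For $m_1$ it is multiplication by
$(-1)^{j_1}$. For $l_{12}$ it is the substitution $j\mapsto(K-j_1,K-j_2,j_3)$.
Indeed, by \eqref{xisym} this substitution replaces $x_1,x_2$ by
$-x_1^{-1},-x_2^{-1}$, and such a replacement of any two variables changes
$C_{ab}$ merely by reversing the signs of the shifts of those variables. The two
involutions agree up to sign, by Lemma~\ref{zerolem}. Hence
$Z_\gamma(\tau)=Z_\gamma$ by continuity.

Now $r_{K-j}=i^K(-1)^jr_j$, so for adjacent curves
\[
R_\gamma(\tau)\,Z_{\gamma'}\,R_\gamma(\tau)^{-1}=i^KZ_{\gamma'}Z_\gamma,
\]
while $R_\gamma(\tau)$ commutes with $Z_{\gamma'}$ for the other curves in
\eqref{chain}. The group generated by the scalars and these six involutions is
thus normalized by $R_\gamma(\tau)$, with an action that does not depend on
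$\tau$. Being normalized by $\pi_2(\Mod_2)$, this group contains $Z_{\gamma'}$
for every nonseparating curve $\gamma'$.
\end{proof}

\section{Transition to level two}\label{sec6}
Let $\mathcal{C}(N,K)$ be the modular category of $SU(N)$ at level $K$, and let
\[
\mathcal{D}=\mathcal{C}(2N,1)\boxtimes\mathcal{C}(2,N)^{\mathrm{rev}} .
\]
Its simple objects are the pairs $(p,j)$ with $p\in\mathbb{Z}/2N\mathbb{Z}$ and
$0\leq j\leq N$. The object $X=(N,N)$ is invertible of order two and has trivial
twist. It sends $(p,j)$ to $(p+N,N-j)$, and it braids trivially with $(p,j)$
precisely when $p+j$ is even. We will use two known results.
\begin{itemize}
\item[(L1)] The category $\mathcal{C}(N,2)$ is ribbon equivalent to the category
of local modules over the algebra $1\oplus X$ in $\mathcal{D}$. Its labels thus
correspond to the pairs $\{(p,j),(p+N,N-j)\}$ with $p+j$ even. This is level-rank
duality for the conformal embedding $SU(N)_2\times SU(2)_N\subset SU(2N)_1$
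\cite{os-su}, written in the coset form of \cite[Section 7]{ffrs}.
\item[(L2)] The quantum representation of this category of local modules is the
subrepresentation of that of $\mathcal{D}$ on which the loop operators of $X$
along all nonseparating curves act as the identity. The projector of a label is
the restriction of the sum of the projectors of the two objects in its pair. This
is the simplest case of the description of such theories as orbifolds
\cite{cmrss}.
\end{itemize}

\begin{proposition}\label{leveltwoprp}
For $K=2$ and every $N\geq 2$ the representation $\pi_2$ has a refinement.
\end{proposition}

\begin{proof}
The genus two space of $\mathcal{D}$ is $V'\otimes(V'')^*$, where $V'$ belongs to
$\mathcal{C}(2N,1)$ and $V''$ to $\mathcal{C}(2,N)$. We deform the representation
on it by keeping the first factor fixed and by taking, on the second factor, the
contragredient of the refinement in Proposition~\ref{rankoneprp} (at level $N$).

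The loop operator of $X$ along $\gamma'$ is the tensor product of an operator on
$V'$ with the transpose of $Z_{\gamma'}$. By Proposition~\ref{rankoneprp}, each
deformed generator is therefore the product of the undeformed one and an operator
that commutes with all these loop operators. Hence the subspace described in (L2)
is invariant for all $\tau$. By (L1) we obtain a holomorphic deformation of the
representation $\pi_2$ of $SU(N)$ at level two.

Up to a scalar, the twist along $m_1$ acts in this deformation as
$\sum_\lambda\theta_\lambda e^{\tau\eps(\lambda)}\Pi_\lambda^{m_1}$, where
$\eps(\lambda)=j(N-j)/4$ if $\lambda$ corresponds to $\{(p,j),(p+N,N-j)\}$. The
function $\eps$ is admissible and nonzero. By Theorem~\ref{rigidthm}a it equals
$c\,\eps_*$ with $c\neq 0$, and it remains to replace $\tau$ by $\tau/c$.
\end{proof}

This completes the proof of Theorem~\ref{mainthm}.

\begin{remark}
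The results (AS1)--(AS3), (L1) and (L2) are used only for the existence
statements. Theorem~\ref{rigidthm} is independent of them.
\end{remark}

\appendix
\section{Proof of the trace identity}\label{appa}
In this appendix we prove Proposition~\ref{traceprp}. The group $\Mod_g$ acts
linearly on $\End V_g$ by $f\cdot Y=\pi_g(f)Y\pi_g(f)^{-1}$. By (Q1) this action
preserves the Hilbert-Schmidt inner product. For a subgroup $\Gamma$ let
$E_\Gamma$ be the orthogonal projection onto the $*$-algebra of
$\Gamma$-invariants. It is the average over the closure of the image of $\Gamma$
in the unitary group, so it preserves every $\Gamma$-stable subspace.

A deformation over $\mathbb{C}[\tau]/(\tau^2)$ can be written as
$f\mapsto(1+\tau\chi(f))\pi_g(f)$ with $\tr\chi(f)=0$. Then
$\chi(ff')=\chi(f)+f\cdot\chi(f')$. For every curve $\gamma$ we put
\[
u_\gamma=E_{\langle T_\gamma\rangle}\,\chi(T_\gamma).
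\]

\begin{lemma}\label{ulem}
a. One has $u_{f\gamma}=f\cdot u_\gamma$ for all $f\in\Mod_g$.

b. If $T_{\gamma_1}^{n_1}\cdots T_{\gamma_r}^{n_r}=1$ and $Y\in\End V_g$ is
invariant under all $T_{\gamma_i}$, then $\sum_in_i\tr(Yu_{\gamma_i})=0$.

c. If the deformation satisfies \eqref{refdef} with the function $\eps$, then
$\eps(\lambda^*)=\eps(\lambda)$, and there is a constant $c_0$ such that
$u_\gamma=\sum_\lambda(\eps(\lambda)+c_0)\Pi_\lambda^\gamma$ for all
nonseparating $\gamma$.
\end{lemma}

\begin{proof}
The cocycle relation gives
$\chi(T_{f\gamma})=f\cdot\chi(T_\gamma)+\chi(f)-T_{f\gamma}\cdot\chi(f)$. The last
two terms cancel after projection onto the invariants of $T_{f\gamma}$, which
proves a.

On the stabilizer of $Y$ the map $f\mapsto\tr(Y\chi(f))$ is a homomorphism to
$\mathbb{C}$. Its value at $T_{\gamma_i}$ is $\tr(Yu_{\gamma_i})$, whence b.

For the curve in \eqref{refdef}, with $G_\tau=1+\tau G$, one has
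\[
\chi(T_\gamma)=\sum_\lambda(\eps(\lambda)+c_0)\Pi_\lambda^\gamma+G-T_\gamma\cdot G .
\]
This gives the formula in c for that curve. The rest follows from a and (Q2),
because $\Mod_g$ is transitive on oriented nonseparating curves.
\end{proof}

Now let $g=2$, and let $s$ be a curve separating the two handles. Choose curves
$a,a'$ meeting once in the first handle, and curves $b,b'$ meeting once in the
second.

\begin{lemma}\label{seplem}
One has $u_s=12\sum_\nu(\langle\eps\rangle_\nu+c_0)\,\Pi_\nu^s$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be generated by the twists along $a,a',b,b'$. The chain relation
\cite{fa-ma} states that
\[
T_s=(T_aT_{a'})^6=(T_bT_{b'})^6 .
\]
The curves $a$ and $a'$ lie in one $\Gamma$-orbit. By Lemma~\ref{ulem}a,b we
therefore have $\tr(Yu_s)=12\tr(Yu_a)$ for every $\Gamma$-invariant $Y$, and
similarly for $b$. The operator $u_s$ is itself $\Gamma$-invariant, since
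$\Gamma$ fixes $s$. Hence
\begin{equation}\label{twohandles}
u_s=12E_\Gamma u_a=12E_\Gamma u_b .
\end{equation}

By (Q3) we have $V_2=\bigoplus_\nu H_\nu\otimes H'_\nu$, where $H_\nu$ and
$H'_\nu$ are the spaces of the two handles. The projectors of $a$ and $a'$ lie in
the algebra $\mathcal{L}=\bigoplus_\nu\End(H_\nu)\otimes1$, and those of $b$ and
$b'$ lie in $\mathcal{L}'=\bigoplus_\nu1\otimes\End(H_\nu')$. Both algebras are
thus stable under $\Gamma$, and $u_a\in\mathcal{L}$, $u_b\in\mathcal{L}'$. It
follows from \eqref{twohandles} that $u_s\in\mathcal{L}\cap\mathcal{L}'$. In
other words, $u_s$ is a scalar on each summand $H_\nu\otimes H_\nu'$. The scalar
is found by taking $Y=\Pi_\nu^s$, since the rank of $\Pi_\lambda^a$ on $H_\nu$ is
$A_{\lambda\nu}$.
\end{proof}

Cutting $\Sigma_2$ along $a$ and $b$ yields a four-holed sphere that contains
$s$. Its lantern relation \cite{fa-ma} has the form
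\[
T_sT_cT_d=T_a^2T_b^2 ,
\]
where each of the curves $c$ and $d$ surrounds one copy of $a$ and one copy of
$b$. These two curves are nonseparating in $\Sigma_2$. The operator
$Y=\Pi_\lambda^a\Pi_\mu^b$ is invariant under all five twists. For suitable
orientations (Q3) gives
\begin{gather*}
\tr Y=D_{\lambda\mu},\qquad \tr(Y\Pi_\nu^s)=A_{\lambda\nu}A_{\mu\nu},\\
\tr(Y\Pi_\kappa^c)=(F_{\lambda\mu}^\kappa)^2,\qquad
\tr(Y\Pi_\kappa^d)=(F_{\lambda\mu^*}^\kappa)^2 .
\end{gather*}
Lemmas~\ref{ulem} and~\ref{seplem} now yield
\[
\delta_{\lambda,\mu}(\eps,\sigma_\eps)
+\bigl(10c_0+12\langle\eps\rangle_0\bigr)D_{\lambda\mu}=0 .
\]
Setting $\lambda=\mu=0$ shows that the constant in parentheses vanishes. This
proves part a of Proposition~\ref{traceprp}.

For $g\geq 3$ we choose a four-holed sphere in $\Sigma_g$ with connected
complement. All seven curves of its lantern relation are nonseparating. Let $Y$
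be the product of the projectors that give the boundary curves the labels
$\lambda,\lambda^*,\mu,\mu^*$. The traces are then the same as above, multiplied
by the dimension of the space of the complement. This dimension is at least
$D_{\lambda\mu}>0$. We obtain
$\delta_{\lambda,\mu}(\eps,\eps)-c_0D_{\lambda\mu}=0$, and $\lambda=\mu=0$ gives
$c_0=0$. This proves part b.

\section{Computation of the mean values\\ using the Pieri rules}\label{appb}
Here we prove Lemma~\ref{meanlem}. Let $N,K\geq 3$ for the moment. By
\eqref{pieri}, the constituents common to $\lambda\otimes(2)$ and
$\lambda\otimes(1,1)$ are the weights $\lambda+e_i+e_l$ with $i<l$ and
$k_{i-1},k_{l-1}>0$. Since $(2)\otimes(1,1)^*=\eta\oplus\phi$, we conclude that
$A_{\lambda\eta}+A_{\lambda\phi}=\binom{n(\lambda)}{2}$. Together with
\eqref{Aphi} this shows that
\begin{equation}\label{Abinom}
A_{\lambda\nu_r}=\binom{n(\lambda)-1}{r}\qquad\text{for}\quad
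\nu_0=0,\quad\nu_1=\phi,\quad\nu_2=\eta .
\end{equation}
For $r=0,1$ the formula holds for all $N,K\geq 2$. Fix $r\leq 2$ with
$r<\min(N,K)$, and let $\mathbb{E}_r$ be the mean over $\Lambda$ with the weights
\eqref{Abinom}.

These weights are invariant under all permutations of $k_0,\ldots,k_{N-1}$. The
variables $y_i=k_i-K/N$ have sum zero. With $v=\mathbb{E}_r(y_i^2)$ we therefore
have $\mathbb{E}_r(y_iy_l)=-v/(N-1)$ for $i\neq l$. In terms of the fundamental
weights $\omega_i$ one has $x=\lambda+\beta\rho=\sum_{i=1}^{N-1}y_i\omega_i$.
Using $\sum_i(\omega_i,\omega_i)=(N^2-1)/6$ and $(\rho,\rho)=N(N^2-1)/12$, we get
\[
\mathbb{E}_r(x,x)=\frac{v}{N-1}
\Bigl(N\sum_i(\omega_i,\omega_i)-(\rho,\rho)\Bigr)=\frac{N(N+1)}{12}\,v .
\]
Now $\eps_*(\lambda)-\frac12(x,x)$ and $\sum_iy_i^2-\sum_ik_i(k_i+1)$ are
constant on $\Lambda$. Hence
\begin{equation}\label{mean1}
\langle\eps_*\rangle_{\nu_r}=\frac{N+1}{24}\,
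\mathbb{E}_r\Bigl(\sum_{i=0}^{N-1}k_i(k_i+1)\Bigr)+c_1,
\end{equation}
with $c_1$ independent of $r$.

Given $n(\lambda)=n$, the nonzero labels form a uniformly distributed composition
of $K$ into $n$ positive parts. There are $\binom{K-1}{n-1}$ such compositions.
The sum over them of $\binom{k+1}{2}$, where $k$ is a specified part, is the
coefficient of $z^K$ in $z^n(1-z)^{-n-2}$, which is $\binom{K+1}{n+1}$. The
conditional mean of $\sum_ik_i(k_i+1)$ is thus
\begin{equation}\label{mean2}
2n\binom{K+1}{n+1}\Big/\binom{K-1}{n-1}=\frac{2K(K+1)}{n+1}.
\end{equation}
The total weight of the set $n(\lambda)=n$ is
\[
\binom Nn\binom{K-1}{n-1}\binom{n-1}{r}
=\binom{K-1}{r}\binom Nn\binom{K-1-r}{K-n}.
\]
Two applications of the Vandermonde convolution, together with the identity
$\binom Nn/(n+1)=\binom{N+1}{n+1}/(N+1)$, give
\begin{equation}\label{mean3}
\mathbb{E}_r\Bigl(\frac1{n+1}\Bigr)
=\frac{1}{N+1}\binom{N+K-r}{K+1}\Big/\binom{N+K-1-r}{K}
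=\frac{N+K-r}{(N+1)(K+1)} .
\end{equation}
Combining \eqref{mean1}--\eqref{mean3}, we arrive at
\[
\langle\eps_*\rangle_{\nu_r}=\frac{K(N+K-r)}{12}+c_1 .
\]
Hence $\sigma_*(\nu_r)=-rK$. Since $A_{\lambda\eta^*}=A_{\lambda\eta}$, this
proves Lemma~\ref{meanlem}.

\begin{remark}
For $r=0$ and coprime $N$ and $K$, the mean of this quadratic function is, up to
normalization, the average size of a simultaneous $(N,K)$-core, which was
determined by Johnson \cite{joh}.
\end{remark}

\end{document}
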